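# Numerical inverse scattering for the coupled modified Korteweg-de Vries equation at nearly optimal cost, uniformly in space and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A numerical inverse scattering transform (NIST) with a complete error and cost analysis is constructed for the coupled modified Korteweg-de Vries (mKdV) equation. It covers any number of components, defocusing data of any size, and focusing data without solitons or spectral singularities. Neither analyticity nor exponential decay is assumed. For data bounded in $H^s$ and in $L^2$ with weight $\langle x\rangle^\sigma$, where $\sigma\ge s$, the method computes the solution at any $(x,t)$ to accuracy $\varepsilon$ from $O(\varepsilon^{-1/\nu})$ samples, with $\nu=\sigma(s-\frac12)/(\sigma+s)$. The operation count has the same order up to logarithms, and the linear system has bounded condition number. All bounds are independent of $x$ and $t$, and the exponent $1/\nu$ is optimal. The Riemann-Hilbert problem is localized on the real line and discretized so that the Cauchy operator becomes a Pick matrix. Near a soliton, by contrast, every deterministic algorithm needs at least $ct^{1/s}$ samples.

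## 1 Introduction

The mKdV equation was one of the first nonlinear wave equations solved by inverse scattering (Wadati 1973). Its coupled versions have multi-soliton solutions (Iwao and Hirota 1997) and a Lax pair of block form (Tsuchida and Wadati 1998).

Inverse scattering reduces the Cauchy problem to an oscillatory Riemann-Hilbert problem. Deift and Zhou (1993) obtained the long-time behavior of such problems by contour deformation, and Geng et al. (2019) applied that method to the coupled mKdV equation. Varzugin (1996) and Do (2011) developed real-variable versions, in which the jump is localized near the stationary points.

The NIST of Trogdon et al. (2012) combines contour deformation with the collocation method of Olver (2012), and it has recently been carried to soliton gases (Ballew et al. 2026). Olver and Trogdon (2014) gave sufficient conditions for uniform accuracy. These include an assumed bound on the inverse of the discretized operator, and their mKdV application concerns exponentially decaying data. Related work includes rational methods on the real line (Trogdon 2021) and fast nonlinear Fourier transforms (Wahls and Poor 2015; Ni and Ying 2026).

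The closest work is that of Zhang and Chen (2026), who extended the NIST to the two-component mKdV equation with Schwartz data. For the defocusing sign, they deform the contour differently in three regions of the $(x,t)$-plane, and they report that the cost does not grow with time. Their evidence is experimental. Moreover, the deformations require analytic continuations of the scattering data, which general Schwartz data do not have.

We study the system
$$
q_t+q_{xxx}-3\alpha\big(|q|^2q_x+(q\cdot q_x)q\big)=0,\qquad q(x,0)=q_0(x)\in\mathbb R^n,\qquad \alpha=\pm1. \tag{1.1}
$$
The case $q=(u,v)^\top$ is the one considered by Zhang and Chen. Fix an integer $s\ge1$ and numbers $\sigma\ge s$, $R>0$, $\delta\in(0,1)$. Let $\mathcal K$ be the set of Schwartz functions $q_0$ with
$$
\|q_0\|_{H^s}+\|\langle x\rangle^\sigma q_0\|_2\le R,\qquad |s_{11}(k)|\ge\delta\quad(\operatorname{Im}k\ge0), \tag{1.2}
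$$
where $s_{11}$ is the first entry of the scattering matrix. The second condition holds automatically for $\alpha=1$. For $\alpha=-1$ it excludes solitons and spectral singularities. Put
$$
\nu=\frac{\sigma(s-\frac12)}{\sigma+s}.
$$

We prove three results.

- At every $(x,t)\in\mathbb R^2$, the solution can be computed to accuracy $\varepsilon$ in $O(\varepsilon^{-1/\nu}\log^{O(1)}(1/\varepsilon))$ operations, uniformly in $(x,t)$ and in $q_0\in\mathcal K$ (Theorem 5.1).
- No deterministic algorithm based on point values achieves this with a smaller exponent (Theorem 5.2).
- If solitons are admitted, no such algorithm has a cost independent of $t$ (Theorem 5.3).

Here an operation is an exact arithmetic operation, a comparison, or an evaluation of $\exp$, $\log$, $\arctan$ or $\operatorname{erf}$. To our knowledge, matching bounds of this kind were not known even for the scalar equation.

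The method has two main ingredients. The first is a single explicit localization of the jump matrix, valid for all $(x,t)$. It follows the real-variable principle of Varzugin and Do, but it is exponentially accurate and needs no auxiliary Riemann-Hilbert problem. The second is an alternating-point quadrature (compare Sidi and Israeli 1988) on the level sets of an inner function. The structure of Hilbert transforms on such sets is known from Clark (1972) and Belov et al. (2010). We use it to obtain stability on strongly graded grids.

Section 2 sets up the Riemann-Hilbert problem and proves its stability. Section 3 treats direct scattering from samples, and Section 4 gives the localization. Section 5 contains the solver and the three theorems. Section 6 concludes.

## 2 The Riemann-Hilbert problem and its stability

Write $\hat q(\zeta)=\int q(x)e^{-i\zeta x}dx$, and set
$$
\|q\|_X=\|q\|_1+\|\hat q\|_1,\qquad \|g\|_Z=\|g\|_1+\|g\|_\infty,\qquad g^\sharp(k)=g(\bar k)^*.
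$$
Both norms control the $L^2$ norm, and $\mathcal K$ is bounded in $X$. Matrices of order $n+1$ are split into blocks of sizes $1$ and $n$. The Hardy spaces of the two half-planes are denoted by $H^p_\pm$. Constants $C,c>0$ may depend on $n$ and on the fixed bounds in the hypotheses, but never on $x$, $t$ or the discretization parameters.

The spectral problem for (1.1) is
$$
Y_x=(ik\Lambda+Q)Y,\qquad \Lambda=\operatorname{diag}(-1,I_n),\qquad Q=\begin{pmatrix}0&\alpha q^\top\\ q&0\end{pmatrix}. \tag{2.1}
$$
Our $k$ is $\alpha$ times the parameter of Zhang and Chen. For $q\in L^1$, the solution asymptotic to $e^{ikx\Lambda}$ at $-\infty$ is asymptotic to $e^{ikx\Lambda}S(k)$ at $+\infty$. With $e_0=(1,0)^\top$, the first column of $S$ is
$$
\begin{pmatrix}s_{11}\\ s_{21}\end{pmatrix}=e_0+\sum_{j\ge1}F_j,\qquad
F_j=\int_{x_1<\dots<x_j}e^{-2ik(x_1-x_2+\dots\pm x_j)}\,Q(x_j)\cdots Q(x_1)e_0\,dx. \tag{2.2}
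$$
Even terms contribute to $s_{11}$ and odd terms to $s_{21}$. On $\mathbb R$ we have $|s_{11}|^2-\alpha|s_{21}|^2=1$. The reflection coefficient is $r=s_{21}/s_{11}$.

**Proposition 2.1 (Continuity of the direct map).** *Let $\|q\|_X,\|q^\circ\|_X\le A$. Then*
$$
\sup_{\operatorname{Im}k\ge0}|s_{11}-s_{11}^\circ|\le C\|q-q^\circ\|_1,\qquad
\|s_{21}-s_{21}^\circ\|_Z\le C\|q-q^\circ\|_X,\qquad
\|s_{21}-\hat q(2\,\cdot)\|_1\le C\|q\|_X^3 .
$$
*If $|s_{11}|,|s_{11}^\circ|\ge\delta/2$ on $\mathbb R$, then also $\|r-r^\circ\|_Z\le C\|q-q^\circ\|_X$.*

*Proof.* Telescope $F_j-F_j^\circ$ into $j$ integrals, the $l$-th having the factor $Q-Q^\circ$ at $x_l$. The exponential has modulus at most one for real $k$, and also for $\operatorname{Im}k\ge0$ when $j$ is even. The $l$-th integral is therefore at most
$$
\|q-q^\circ\|_1\,\frac{(2A)^{j-1}}{(l-1)!\,(j-l)!}.
$$
Summation gives the uniform bounds.

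For the $L^1$ bounds, note that $F_1=(0,\hat q(2k))^\top$. For odd $j\ge3$, fix $x_2,\dots,x_{j-1}$ and integrate first in $x_1$ and $x_j$. This produces the Fourier transforms of two truncated potentials. By Cauchy-Schwarz and Plancherel, the $L^1(dk)$ norm of their product is at most $C$ times the product of the $L^2$ norms of those potentials. The other $j-2$ integrations are estimated as before.

The last assertion follows from $r-r^\circ=(s_{21}-s_{21}^\circ)/s_{11}+s_{21}^\circ(1/s_{11}-1/s_{11}^\circ)$. ∎

**Riemann-Hilbert problem.** Given $G$, find $M$ with $M_\pm-I\in H^2_\pm$ and $M_+=M_-G$ on $\mathbb R$.

Let $\mathcal C$ be the Cauchy transform and $\mathcal C_\pm$ its boundary values. Then $M=I+\mathcal Cf$, where $f=M_+-M_-$ solves
$$
f=(I+\mathcal C_-f)(G-I). \tag{2.3}
$$
Define
$$
\mathcal Q[G]=\frac1\pi\int f_{21}\,dk,\qquad
G_r=\begin{pmatrix}1-\alpha r^\sharp r&-\alpha r^\sharp e^{-i\theta}\\ re^{i\theta}&I_n\end{pmatrix},\qquad \theta=2kx+8k^3t .
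$$
We use the following standard inverse scattering formula (Beals and Coifman 1984; Tsuchida and Wadati 1998; Zhang and Chen 2026, Section 2). If $q_0$ is Schwartz, its reflection coefficient is $r_0$, and $s_{11}$ has no zeros in $\operatorname{Im}k\ge0$, then
$$
q(x,t)=\mathcal Q[G_{r_0}]. \tag{2.4}
$$

Call $G$ *regular*, with constant $\gamma\in(0,1]$, if $\|G-I\|_Z<\infty$, $|G|\le1/\gamma$, and $\operatorname{Re}G:=\frac12(G+G^*)\ge\gamma$. For $\alpha=1$ we have $\operatorname{Re}G_r=\operatorname{diag}(1-|r|^2,I_n)$. For $\alpha=-1$ we have $G_r=U^*U$, where $U$ is unipotent with lower block $re^{i\theta}$. So if $r\in Z$ and $1-\alpha|r|^2\ge c$, then $G_r$ is regular with a constant independent of $(x,t)$.

The next statement is a quantitative form of the positivity argument of Zhou (1989). It will serve for both the continuous and the discrete problem.

**Proposition 2.2 (Solvability).** *Let $\Pi$ be an operator on the $L^2$ space of some measure, with $0\le\Pi\le1$, acting entrywise on matrices. If $\operatorname{Re}G\ge\gamma$ and $|G|\le1/\gamma$, then*
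$$
\mathcal Af=f+\big((1-\Pi)f\big)(G-I)
$$
*is invertible, and $\|\mathcal A\|+\|\mathcal A^{-1}\|\le C(\gamma)$.*

*Proof.* Put $g=(1-\Pi)f$, so that $\mathcal Af=\Pi f+gG$. Since $\Pi(1-\Pi)\ge0$, we have $\operatorname{Re}\langle\mathcal Af,g\rangle\ge\gamma\|g\|^2$. Hence $\|g\|\le\|\mathcal Af\|/\gamma$. The identity $f=\mathcal Af-g(G-I)$ then gives $\|f\|\le C\|\mathcal Af\|$. The same estimate holds along the segment from $I$ to $G$, so the method of continuity gives surjectivity. ∎

With $\Pi=\mathcal C_+$, equation (2.3) reads $\mathcal Af=G-I$. It is thus uniquely solvable for regular $G$, and $\|f\|_2\le C\|G-I\|_2$. Inserting this bound in (2.3) gives
$$
\Big|\mathcal Q[G]-\frac1\pi\int G_{21}\,dk\Big|\le C\|G-I\|_2^2. \tag{2.5}
$$

**Proposition 2.3 (Stability).** *For regular $G$ and $G^\circ$,*
$$
|\mathcal Q[G]-\mathcal Q[G^\circ]|\le C\big(1+\|G-I\|_2+\|G^\circ-I\|_2\big)^2\,\|G-G^\circ\|_Z. \tag{2.6}
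$$
*If in addition $G^\circ$ is Hermitian and block diagonal, then*
$$
|\mathcal Q[G]|\le C\big(\|G-G^\circ\|_1+\|G-I\|_2\|G-G^\circ\|_2\big). \tag{2.7}
$$

*Proof.* Subtracting the two equations gives
$$
f-f^\circ=\mathcal C_-(f-f^\circ)\,(G-I)+V,\qquad V=M_-^\circ(G-G^\circ).
$$
Hence $\|f-f^\circ\|_2\le C\|V\|_2$, and then $\|f-f^\circ\|_1\le C\|G-I\|_2\|V\|_2+\|V\|_1$. Since $\|M_-^\circ-I\|_2\le C\|G^\circ-I\|_2$, this proves (2.6).

If $G^\circ$ is block diagonal, so is $f^\circ$ by uniqueness, and $\mathcal Q[G^\circ]=0$. If $G^\circ$ is also Hermitian, then
$$
M_+^\circ(M_-^\circ)^*-I=M_-^\circ G^\circ(M_-^\circ)^*-I
$$
is a Hermitian element of $H^1_++H^2_+$, so it vanishes. Thus $|M_-^\circ|\le\gamma^{-1/2}$, and (2.7) follows. ∎

## 3 Numerical direct scattering from samples

Let $E(z)=\frac12(1+\operatorname{erf}z)$. Integrating $e^{-z^2}$ along horizontal lines, and using $E(z)+E(-z)=1$, gives
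$$
\big|E(z)-\mathbf 1_{\operatorname{Re}z>0}\big|\le\tfrac12\,e^{(\operatorname{Im}z)^2-(\operatorname{Re}z)^2}. \tag{3.1}
$$

For $L,K\ge1$, call $r$ *$(L,K)$-admissible*, with constant $B$, if it is analytic on the strip $|\operatorname{Im}k|\le1/L$ and satisfies there
$$
|r(k)|\le Be^{-|\operatorname{Re}k|/K},\qquad |1-\alpha r^\sharp r|\ge1/B .
$$
The true reflection coefficient need not be admissible. We construct an admissible approximation from samples.

Let $q_0\in\mathcal K$, let $K$ be large, and put
$$
L=K^{s/\sigma}\le K,\qquad p=(s+3)\log K. \tag{3.2}
$$
Fix a piecewise polynomial $C^s$ function $\psi_0$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. Divide $[-L,L]$ into equal cells of length between $1/(2K)$ and $1/K$, their number being a power of two.

Let $q^\flat$ be the continuous piecewise polynomial of degree $s$ that interpolates $\psi_0(x/L)q_0(x)$ at $s+1$ equispaced points of each closed cell. Extend it by zero. This uses at most $4sLK+1$ values of $q_0$. Let $r^\flat$ be the reflection coefficient of $q^\flat$, and set
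$$
r=Wr^\flat,\qquad W(k)=E(k/K+2p)-E(k/K-2p). \tag{3.3}
$$

**Proposition 3.1 (Approximation).** *For $K\ge K_0$, we have $\|r-r_0\|_Z\le CK^{1/2-s}$, and $r$ is $(CL,2pK)$-admissible. The constants $K_0$, $C$ and $B$ depend only on the class $\mathcal K$.*

*Proof.* For the analysis only, introduce $q^\circ=q_0*K\psi_1(K\,\cdot)$, where $\hat\psi_1\in C_c^\infty(-1,1)$ is real, even and equal to $1$ near $0$.

Let $g$ be either $q_0-q^\flat$ or $q_0-q^\circ$. Then
$$
\|g\|_2\le CK^{-s},\qquad \|g'\|_2\le CK^{1-s},\qquad \|g\|_{L^1(|x|>L)}\le CL^{1/2-\sigma}.
$$
For mollification and piecewise interpolation, the first two bounds are the usual $H^s$ estimates. The part removed by $\psi_0$ has $L^2$ norm at most $CL^{-\sigma}=CK^{-s}$ and is bounded in $H^s$, so it obeys them as well. The third bound follows from the weighted norm.

Now $\|\hat g\|_1\le C\|g\|_2^{1/2}\|g'\|_2^{1/2}$ and $\|g\|_1\le CL^{1/2}K^{-s}$. Hence $\|g\|_X\le CK^{1/2-s}$. For large $K$, Proposition 2.1 gives $|s_{11}^\flat|,|s_{11}^\circ|\ge\delta/2$ on $\mathbb R$, and
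$$
\|r_0-r^\flat\|_Z+\|r_0-r^\circ\|_Z\le CK^{1/2-s}.
$$

Replacing $q^\circ$ by $q^\circ(\cdot+z)$ multiplies the odd terms of (2.2) by $e^{2ikz}$. This holds for real $z$, and hence for complex $z$, because $z\mapsto q^\circ(\cdot+z)$ is entire with values in $L^1$. Since $\|q^\circ(\cdot\pm i/K)\|_1\le C$, we obtain $|r^\circ(k)|\le Ce^{-2|k|/K}$.

On $\mathbb R$ we have $0<W<1$, and $1-W\le e^{-p^2}$ for $|k|\le pK$. Thus $\|(1-W)r^\circ\|_Z\le CKe^{-p}$. The first assertion follows from
$$
r_0-r=W(r_0-r^\flat)+(1-W)(r_0-r^\circ)+(1-W)r^\circ .
$$

By (2.2), $s_{11}^\flat$ and $s_{21}^\flat$ are entire and bounded by $Ce^{4L|\operatorname{Im}k|}$. Cauchy's estimate then gives $|s_{11}^\flat|\ge\delta/4$ in a strip $|\operatorname{Im}k|\le c/L$. In this strip, (3.1) gives
$$
|W(k)|\le C\exp\big(-(|\operatorname{Re}k|/K-2p)_+^2\big)\le Ce^{-|\operatorname{Re}k|/(2pK)}.
$$
Finally, $1-\alpha|r|^2\ge\min(1,|s_{11}^\flat|^{-2})\ge c$ on $\mathbb R$. By Cauchy's estimate, $|1-\alpha r^\sharp r|\ge c/2$ in a narrower strip of width comparable to $1/L$. ∎

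To evaluate $r$, we multiply transfer matrices along a binary tree, as do Wahls and Poor (2015). We use two known facts.

- A Cauchy matrix $(1/(a_j-b_l))$ of order $N$ with distinct nodes can be applied to a vector in $O(N\log^2N)$ operations (Gerasoulis 1988).
- If a function is analytic and bounded by $A$ in the Bernstein ellipse of parameter $2$, its Chebyshev interpolant of degree $D$ has error at most $4A2^{-D}$. The Lebesgue constant is $O(\log D)$ (Trefethen 2013, Theorems 8.2 and 15.2).

**Proposition 3.2 (Fast evaluation).** *Let $\mu\ge\log(3LK)$, and let $N\le e^{C\mu}$ points of $[-\mu K,\mu K]$ be given. The values of $r$ at these points can be computed with error $Ce^{-\mu}$ in $O(\mu^6LK+\mu^2N)$ operations.*

*Proof.* We may assume that $\mu$ is large. For a dyadic union $I$ of cells, the transfer matrix $T_I(k)$ of (2.1) with potential $q^\flat$ is entire, and $|T_I(k)|\le Ce^{|I||\operatorname{Im}k|}$. Its Chebyshev interpolant on $[-\mu K,\mu K]$ of degree $D_I=\lceil2(\mu K|I|+\mu^2)\rceil$ therefore has error at most $Ce^{-\mu^2}$.

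On one cell, the coefficient of (2.1) is a polynomial of degree $s$ with $L^1$ norm $O(\mu)$. Hence $O(\mu^2)$ Picard iterations, performed exactly on polynomials, give $T_I(k)$ to within $e^{-\mu^2}$. Doing this at all Chebyshev points costs $O(\mu^6)$ per cell.

For a larger $I$, evaluate the polynomials of its two halves at the Chebyshev points of degree $D_I$, multiply, and interpolate. With the fast Fourier transform, one level of the tree costs $O(\mu^3LK)$. The errors at successive levels satisfy $e_{l+1}\le C\mu(e_l+e^{-\mu^2})$ as long as $e_l\le1$. There are $O(\mu)$ levels, so the final error is at most $(C\mu)^{C\mu}e^{-\mu^2}\le e^{-\mu}$.

The barycentric formula evaluates the last polynomial at the $N$ points by Cauchy matrix products. Then $S=e^{-ikL\Lambda}T_{[-L,L]}e^{-ikL\Lambda}$, and (3.3) gives $r$. ∎

## 4 Analysis and localization of the Riemann-Hilbert problem

In this section and in Section 5.1, $r$ is any $(L,K)$-admissible function and $p$ is any number with $p\ge\log(3LK)$. Put
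$$
\lambda=\max\big(L,\ |t|^{1/3},\ |xt|^{1/4}\big),\qquad y(k)=\theta'(k)/\lambda,\qquad P=C_0(p+\log\lambda),
$$
where $C_0$ is a large constant depending on $B$ and $n$. The identity $(\theta'')^2=96t(\theta'-2x)$ gives, for real $k$,
$$
|\theta''(k)|\le14\lambda^2(1+|y(k)|)^{1/2}. \tag{4.1}
$$
For real $k$ and $\eta$, Taylor's formula gives
$$
y(k+i\eta)=y(k)+\frac{i\eta\theta''(k)-24t\eta^2}{\lambda},\qquad
\operatorname{Im}\theta(k+i\eta)=\eta\lambda y(k)-8t\eta^3. \tag{4.2}
$$

### 4.1 The localized jump matrix

Define
$$
\chi_\pm=E(\pm y-P),\qquad \beta=1-\alpha r^\sharp r,\qquad g_1=\chi_+re^{i\theta},\qquad g_2=\chi_-\beta^{-1}r^\sharp e^{-i\theta},
$$
$$
T_+=\begin{pmatrix}1&0\\-g_1&I_n\end{pmatrix}\begin{pmatrix}1&\alpha g_2\\0&I_n\end{pmatrix},\qquad
T_-=\begin{pmatrix}1&0\\-g_2^\sharp&I_n\end{pmatrix}\begin{pmatrix}1&\alpha g_1^\sharp\\0&I_n\end{pmatrix}.
$$
The localized jump matrix is $\widetilde G=T_-G_rT_+$. The two inner factors replace $r$ by $(1-\chi_+)r$. Multiplying by the two outer factors gives
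$$
\widetilde G=\begin{pmatrix}\beta_1&-\alpha\chi_0r^\sharp e^{-i\theta}\\ \chi_0re^{i\theta}&I_n+\alpha\chi_-(1-\chi_++\chi_0)\beta^{-1}rr^\sharp\end{pmatrix},\qquad \det\widetilde G=1, \tag{4.3}
$$
where
$$
\beta_1=1-\alpha(1-\chi_+)^2r^\sharp r,\qquad
\chi_0=1-\chi_+-\chi_--\alpha\chi_+\chi_-(2-\chi_+)\beta^{-1}r^\sharp r .
$$

On $\mathbb R$ we have $\chi_\pm\in(0,1)$, $\ 0\le1-\chi_+-\chi_-\le E(P-|y|)$, and $\chi_+\chi_-\le E(-P-|y|)$. Hence
$$
|\chi_0|\le Ce^{-(|y|-P)_+^2},\qquad \chi_0\ge-Ce^{-P^2},\qquad |\widetilde G-I|\le Ce^{-|k|/K}. \tag{4.4}
$$

The matrix $\widetilde G$ is regular, with a constant depending only on $B$. For $\alpha=-1$ this holds because $\widetilde G=T_+^*G_rT_+$ and $T_+^{\pm1}$ are bounded. For $\alpha=1$, $\operatorname{Re}\widetilde G$ is the block diagonal part of (4.3). Its first block is at least $\beta\ge1/B$, and its second block is at least $\frac12$ by (4.4).

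**Proposition 4.1 (Localization).** *For all $(x,t)$, we have $|\mathcal Q[G_r]-\mathcal Q[\widetilde G]|\le e^{-p}$.*

*Proof.* Let $0\le\tau\le\frac1{400}$, and write $y(k+i\tau/\lambda)=y_1+iy_2$. By (4.1) and (4.2),
$$
y_1=y(k)+O(1),\qquad y_2^2\le\tfrac\tau2(1+|y(k)|),\qquad \operatorname{Im}\theta(k+i\tau/\lambda)=\tau y_1+O(1).
$$
At the point $k+i\tau/\lambda$, (3.1) therefore gives
$$
|\chi_+e^{i\theta}|\le C\exp\big(\tfrac\tau2|y_1|-\tau y_1-(P-y_1)_+^2\big)\le Ce^{-\tau P/2}.
$$
The last step is clear for $y_1\ge P$. For $y_1=P-u$ with $u>0$, the exponent is at most $-\tau P/2+3\tau u/2-u^2$. The same bound holds for $\chi_-e^{-i\theta}$, by replacing $\theta$ with $-\theta$.

Thus $g_1$ and $g_2$ are bounded by $Ce^{-|\operatorname{Re}k|/K}$ in the strip $0\le\operatorname{Im}k\le1/(400\lambda)$, with an extra factor $e^{-P/800}$ on its upper edge. Set
$$
g_j^+=(k+i)^{-2}\,\mathcal C_+\big[(\cdot+i)^2g_j\big],\qquad\text{so that}\qquad g_j^+-g_j=(k+i)^{-2}\,\mathcal C_-\big[(\cdot+i)^2g_j\big].
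$$
Moving the contour of $\mathcal C_-$ to the upper edge gives
$$
\|g_j^+-g_j\|_Z\le C\lambda K^3e^{-P/800}.
$$
The function $g_j^+$ is a product of two $H^2_+$ functions and is bounded on $\mathbb R$. So it lies in $H^1_+\cap H^\infty_+$.

Define $\widehat T_\pm$ like $T_\pm$, with $g_j^+$ in place of $g_j$, and let $\widehat G=\widehat T_-G_r\widehat T_+$. Then $\|\widehat G-\widetilde G\|_Z\le C\lambda K^3e^{-P/800}$. For large $C_0$ the matrix $\widehat G$ is regular, and (2.6) gives
$$
|\mathcal Q[\widehat G]-\mathcal Q[\widetilde G]|\le C\lambda K^4e^{-P/800}\le e^{-p}.
$$

If $M$ solves the problem with jump $G_r$, then $M_+\widehat T_+$ and $M_-\widehat T_-^{-1}$ solve the problem with jump $\widehat G$. They differ from $M_\pm$ by elements of $H^1_\pm$, which have integral zero. Hence $\mathcal Q[\widehat G]=\mathcal Q[G_r]$. ∎

### 4.2 The domain of analyticity

For $t\ne0$, let $\pm k_0$ be the zeros of $\theta'$, so that $k_0^2=-x/(12t)$, and let $\xi=|\operatorname{Re}k_0|$. For $t=0$, let $\xi=0$. With a small absolute constant $\kappa$, put
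$$
d(k)=\min_\pm|k\mp\xi|,\qquad h(k)=\kappa\min\Big(\frac1L,\ \frac1\lambda+d(k)\Big),\qquad \Omega=\{k+i\eta:\ |\eta|\le h(k)\}.
$$

We claim that
$$
\lambda d(k)\le1+|y(k)|\qquad\text{if }\lambda>L. \tag{4.5}
$$
It suffices to consider $d>1/\lambda$. From $\theta'=24t(k-k_0)(k+k_0)$ we get
$$
|\theta'|\ge24|t|\,d\max(d,|k_0|)\ge d\max\big(24|t|/\lambda,\ \sqrt{48|xt|}\,\big)\ge\lambda^2d,
$$
because $\lambda$ equals $|t|^{1/3}$ or $|xt|^{1/4}$. This proves (4.5).

**Proposition 4.2 (Decay).** *If $\lambda\ge e^{5p}$, then $|\mathcal Q[G_r]|\le Ce^{-p}$.*

*Proof.* Here $\lambda>L$. The block diagonal part $G^\circ$ of $\widetilde G$ is Hermitian and regular. By (4.4) and (4.5),
$$
\|\widetilde G-G^\circ\|_1+\|\widetilde G-G^\circ\|_2^2\le CP/\lambda .
$$
So (2.7) gives $|\mathcal Q[\widetilde G]|\le C\big(P/\lambda+(KP/\lambda)^{1/2}\big)$. Since $K\le\lambda^{1/5}$ and $P\le C\lambda^{2/5}$, this is at most $C\lambda^{-1/5}\le Ce^{-p}$. Now apply Proposition 4.1. ∎

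**Proposition 4.3 (Analyticity).** *The solution $f$ of (2.3) with jump $\widetilde G$ extends analytically to the interior of $\Omega$, and*
$$
|\widetilde G(k+i\eta)-I|+|f(k+i\eta)|\le e^{CP^2}e^{-|k|/K}\qquad\text{for }|\eta|\le h(k)/2.
$$

*Proof.* For $|\eta|\le h(k)$ we have, with an absolute constant,
$$
|y(k+i\eta)-y(k)|\le C\kappa(1+|y(k)|).
$$
If $h\le2\kappa/\lambda$, this follows from (4.1) and (4.2). Otherwise $t\neq0$ and $h\le2\kappa d$, so each factor $k\mp k_0$ of $\theta'$ changes by a relative amount at most $2\kappa$.

Also $\lambda h\le2\kappa(1+|y|)$. This is immediate if $\lambda=L$, and follows from (4.5) otherwise. Hence $|\operatorname{Im}\theta(k+i\eta)|\le C\kappa(1+|y(k)|)^2$.

Write $y(k+i\eta)=y_1+iy_2$. We can now fix $\kappa$ so that both $y_2^2$ and $|\operatorname{Im}\theta|$ are at most $(1+y_1^2)/8$ in $\Omega$. Since $(|y_1|-P)^2\ge y_1^2/2-P^2$, (3.1) gives
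$$
|\chi_\pm-\mathbf 1_{\pm y_1>P}|\le e^{2P^2-y_1^2/4}.
$$
At least one of the two indicators vanishes, and $\mathbf 1_{|y_1|\le P}\le e^{2P^2-y_1^2/4}$. Therefore $|\chi_\pm|\le2e^{2P^2}$ and $|\chi_0|\le Ce^{6P^2-y_1^2/4}$, so $|\chi_0e^{\pm i\theta}|\le Ce^{6P^2}$. By (4.3), including $\det\widetilde G=1$,
$$
|\widetilde G^{\pm1}-I|\le e^{CP^2}e^{-|k|/K}\qquad\text{in }\Omega .
$$

Extend $f$ by $M(I-\widetilde G^{-1})$ above the axis and by $M(\widetilde G-I)$ below it. Both have the $L^2$ boundary value $M_+-M_-$, so together they form one analytic function. By Cauchy-Schwarz, $|M(k+i\eta)|\le1+C(K/|\eta|)^{1/2}$. The singularity $|\eta|^{-1/2}$ is integrable. The mean value inequality on discs of radius $h(k)/4$ now gives the bound for $f$, because $h\ge\kappa/\lambda$ and $K,\lambda\le e^P$. ∎

## 5 Numerical inverse scattering and its complexity

### 5.1 The discrete problem

Let $m=\lceil C_1P^2\rceil$ with $C_1$ large, and let $J=\lceil\log_2(\lambda/L)\rceil$. In bounds of the form $e^{CP^2-cm}$ below, $C$ and $c$ do not depend on $C_1$. Define
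$$
\varphi(k)=m\Big[Lk+2\sum_{j=0}^J\sum_\pm\arctan\big(2^{-j}\lambda(k\mp\xi)\big)\Big],\qquad \Theta=e^{i\varphi}.
$$
Since $e^{2i\arctan u}=(1+iu)/(1-iu)$, the function $\Theta$ is $e^{imLk}$ times a finite Blaschke product. Thus $|\Theta|<1$ in the upper half-plane, and $\Theta^\sharp=1/\Theta$. On $\mathbb R$ we have $mL\le\varphi'\le9m\lambda$.

The nodes and weights are given by
$$
\varphi(k_j)=\pi j,\qquad w_j=\pi/\varphi'(k_j).
$$
We keep the nodes with $|k_j|\le mK$. Their number is $N\le Cm^2LK$. On these nodes define
$$
(\Pi F)_l=\frac12F_l+\frac1{\pi i}\sum_{j-l\text{ odd}}\frac{w_jF_j}{k_j-k_l}.
$$

**The solver.** If $\lambda\ge e^{5p}$, return $0$. Otherwise solve
$$
F_l+\big((1-\Pi)F\big)_l\big(\widetilde G(k_l)-I\big)=\widetilde G(k_l)-I, \tag{5.1}
$$
and return $\pi^{-1}\sum_jw_j(F_j)_{21}$.

**Proposition 5.1 (Unconditional stability).** *On $\ell^2(w)$ we have $0\le\Pi\le1$. Consequently, the operator in (5.1) and its inverse are bounded by a constant depending only on $B$ and $n$.*

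*Proof.* By Pick's theorem, the kernel
$$
\mathcal P(k,k')=\frac i{2\pi}\,\frac{1-\Theta(k)\overline{\Theta(k')}}{k-\overline{k'}}
$$
is positive semidefinite on the upper half-plane. By continuity it is so on $\mathbb R$, where $\mathcal P(k,k)=\varphi'(k)/(2\pi)$. Since $\Theta(k_j)=(-1)^j$, we have $\Pi_{lj}=\mathcal P(k_l,k_j)w_j$. Hence $\Pi\ge0$. The matrix $1-\Pi$ is the entrywise complex conjugate of $\Pi$, so it is nonnegative too. Now apply Proposition 2.2. ∎

**Proposition 5.2 (Consistency).** *For $f$ as in Proposition 4.3, and every retained node $k_l$,*
$$
\big|\mathcal C_+f(k_l)-(\Pi f)_l\big|+\Big|\int f\,dk-\sum_jw_jf(k_j)\Big|\le e^{CP^2-cm}.
$$

*Proof.* Let $\Gamma^\pm=\{k\pm ih(k)/2\}$, oriented from left to right. We first show that $|\Theta|\le e^{-cm}$ on $\Gamma^+$.

Where $h=\kappa/L$, the factor $e^{imLk}$ suffices. Elsewhere, choose $j\le J$ with $2^j\le1+\lambda d<2^{j+1}$. For one choice of sign, $u=2^{-j}\lambda(k+ih/2\mp\xi)$ satisfies $|\operatorname{Re}u|\le2$ and $\kappa/2\le\operatorname{Im}u\le\kappa$. Then
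$$
\Big|\frac{1+iu}{1-iu}\Big|^2=1-\frac{4\operatorname{Im}u}{|1-iu|^2}\le1-\frac\kappa4 ,
$$
and this factor occurs $m$ times in $\Theta$.

For $\varsigma=\pm1$, let $\omega=(1+\varsigma\Theta)/(1-\varsigma\Theta)$. It equals $\pm1+O(e^{-cm})$ on $\Gamma^\pm$. Its poles are the nodes with $(-1)^j=\varsigma$, with residues $2i/\varphi'(k_j)$. It vanishes at the other nodes.

Let $g=f$, or let $g=f/(\cdot-k_l)$ with $(-1)^l=-\varsigma$. In the second case $g\omega$ is regular at $k_l$. Apply the residue theorem to $g\omega$ between $\Gamma^-$ and $\Gamma^+$. Close the contour by vertical segments through distant zeros of $\omega$, on which $\omega$ stays bounded. This gives
$$
\sum_{(-1)^j=\varsigma}2w_jg(k_j)=\frac12\Big(\int_{\Gamma^+}+\int_{\Gamma^-}\Big)g\,dk+O\big(e^{-cm}\|g\|_{L^1(\Gamma^+\cup\Gamma^-)}\big).
$$
The first term on the right is $\int_{\mathbb R}g\,dk$, taken as a principal value in the second case. The remainder is at most $e^{CP^2-cm}$, by Proposition 4.3 and because $|k-k_l|\ge\kappa/(2\lambda)$ on $\Gamma^\pm$.

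The nodes are at least $\pi/(9m\lambda)$ apart, and $w_j\le\pi$. So those with $|k_j|>mK$ contribute at most $C(m\lambda)^2Ke^{CP^2-m}$. The Plemelj formula now gives the first estimate, and averaging over $\varsigma$ gives the second. ∎

**Proposition 5.3 (Accuracy and cost).** *For every $(x,t)$, the solver gives $\mathcal Q[G_r]$ with error at most $Ce^{-p}$ in $O(p^{O(1)}LK)$ operations. When it solves (5.1), we have $m=O(p^2)$, and it needs $O(p^4LK)$ values of $r$ in $[-mK,mK]$, each with error $Ce^{-m}$.*

*Proof.* Proposition 4.2 covers the case $\lambda\ge e^{5p}$. Otherwise $P,J=O(p)$, $m=O(p^2)$ and $N=O(p^4LK)$.

By Proposition 5.2, the exact values $f(k_l)$ satisfy (5.1) up to a residual of size $e^{CP^2-cm}$. By Proposition 5.1 and $\sum w_j\le\pi N$, the output differs from $\mathcal Q[\widetilde G]$ by at most $CNe^{CP^2-cm}$. This is at most $e^{-p}$ for large $C_1$. Proposition 4.1 gives the error bound.

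The entries of (5.1) and the weights are functions of the nodes and of the values of $r$. Their derivatives are bounded by $m^Ce^{CP^2}$, by the separation of the nodes, Proposition 4.3 and Cauchy's estimate. By Proposition 5.1, it therefore suffices to know the nodes and the values to within $Ce^{-m}$. Bisection finds each node in $O(m)$ evaluations of $\varphi$.

The operator in (5.1) and its adjoint can be applied in $O(N\log^2N)$ operations, since $\Pi-\frac12$ consists of two scaled Cauchy matrices. The condition number is bounded, so $O(m)$ Richardson iterations on the normal equations reduce the algebraic error by a factor $e^{-m}$. ∎

### 5.2 Upper and lower bounds

**Theorem 5.1 (Uniform upper bound).** *Let $0<\varepsilon<\frac12$. For every $q_0\in\mathcal K$ and every $(x,t)\in\mathbb R^2$, the method above computes $q(x,t)$ with error at most $\varepsilon$. It uses at most $C\varepsilon^{-1/\nu}$ values of $q_0$, at points independent of $q_0$, $x$ and $t$, and at most*
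$$
C\varepsilon^{-1/\nu}\log^a(1/\varepsilon)
$$
*operations. Its linear system has condition number at most $C$ in $\ell^2(w)$. Here $a$ is an absolute constant, and $C$ depends only on $n,s,\sigma,R,\delta$.*

*Proof.* Take $K=C_2\varepsilon^{-1/(s-1/2)}$, and define $L$, $p$ and $r$ by (3.2) and (3.3). Then $LK=O(\varepsilon^{-1/\nu})$. Both $G_{r_0}$ and $G_r$ are regular with uniform constants, and $r_0$ and $r$ are bounded in $Z$. By (2.4), (2.6) and Proposition 3.1,
$$
|q(x,t)-\mathcal Q[G_r]|\le CK^{1/2-s}.
$$

Apply Proposition 5.3 with the admissibility parameters $(CL,2pK)$. The requirement $p\ge\log(6CpLK)$ holds for large $K$. Proposition 3.2 with $\mu=2mp$ supplies the values of $r$. The total error is at most $C(K^{1/2-s}+e^{-p})$, which is at most $\varepsilon$ for large $C_2$. The total cost is $O(p^{O(1)}LK)$, and $p=O(\log(1/\varepsilon))$. ∎

**Remark 5.1.** Take $\sigma=s$ large, so that $\nu=(2s-1)/4$. Then every Schwartz datum for which $s_{11}$ has no zeros in $\operatorname{Im}k\ge0$ can be treated at cost $O(\varepsilon^{-\tau})$, for every $\tau>0$, uniformly in $(x,t)$. This includes all defocusing Schwartz data. Accuracy $\varepsilon(1+|t|)^{-b}$, for any fixed $b\ge0$, costs $O(((1+|t|)/\varepsilon)^\tau)$.

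The lower bounds apply to all deterministic algorithms that access $q_0$ through point values. The points may be chosen adaptively and may depend on $(x,t)$. We use the classical method of hiding bumps between the sample points; see Novak et al. (2017) for lower bounds for linear oscillatory integrals. Fix a nonzero $\psi_2\in C_c^\infty(0,1)$ with $\psi_2\ge0$, and a unit vector $e_1\in\mathbb R^n$.

**Theorem 5.2 (Optimality).** *For each sufficiently small $\varepsilon$ there is a point $(x,t)$ with the following property. Every algorithm that computes $q(x,t)$ to within $\varepsilon$ for all $q_0\in\mathcal K$ uses at least $c\varepsilon^{-1/\nu}$ values on some input.*

*Proof.* Let $K$ be large, $L=K^{s/\sigma}$, $x=0$ and $3t=L/K^2$. For Schwartz $g$,
$$
\frac1\pi\int\hat g(2k)e^{8ik^3t}dk=\int\Phi(z)g(z)\,dz,\qquad \Phi(z)=(3t)^{-1/3}\operatorname{Ai}\big(-z(3t)^{-1/3}\big).
$$
On $[L,2L]$, the asymptotics of the Airy function give
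$$
\Phi(z)=\pi^{-1/2}\Big(\frac{K^2}{Lz}\Big)^{1/4}\Big[\sin\Big(\frac{2Kz^{3/2}}{3L^{1/2}}+\frac\pi4\Big)+O\Big(\frac1{LK}\Big)\Big].
$$
The derivative of the phase lies between $K$ and $\sqrt2K$. So $[L,2L]$ contains $\lceil LK/8\rceil$ disjoint intervals $(z_l,z_l+1/K)$ on which $\Phi\ge c(K/L)^{1/2}$.

Suppose the algorithm uses at most $LK/16$ values on the input $0$. Then at least $LK/16$ of these intervals contain no sample point. Summing over those intervals, put
$$
g(z)=c_0K^{-s}L^{-1/2}\sum_l\psi_2\big(K(z-z_l)\big)e_1 .
$$
Then $\|g\|_{H^s}+\|\langle z\rangle^\sigma g\|_2\le Cc_0\le R$ for small $c_0$. As in Proposition 3.1, $\|g\|_X\le CK^{1/2-s}$. By Proposition 2.1, $g\in\mathcal K$ for large $K$.

By (2.5) and Proposition 2.1, the solution with datum $g$ satisfies
$$
|q(0,t)|\ge\Big|\int\Phi g\Big|-C\|g\|_X^2\ge cK^{1/2-s}-CK^{1-2s}\ge c_1K^{1/2-s}.
$$
The algorithm returns the same answer for $g$ and for $0$. Choose $K$ by $c_1K^{1/2-s}=3\varepsilon$. Then the algorithm fails on one of the two inputs. It must therefore use more than $LK/16=c\varepsilon^{-1/\nu}$ values. ∎

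The spectral condition in (1.2) cannot be dropped from Theorem 5.1.

**Theorem 5.3 (Solitons force the cost to grow).** *Let $\alpha=-1$, $q_*=2\operatorname{sech}(2x)e_1$ and $\rho>0$. Consider the data $q_*+g$ with $g\in C_c^\infty(0,1)$ and $\|g\|_{H^s}\le\rho$. For large $t$, every algorithm that computes $q(4t,t)$ to within $\frac12$ for all these data uses at least $ct^{1/s}$ values on the input $q_*$.*

*Proof.* The solution with datum $q_*$ is $2\operatorname{sech}(2x-8t)e_1$, which has modulus $2$ at $x=4t$. Its scattering data are $s_{11}=(k-i)/(k+i)$ and $s_{21}=0$.

Suppose the algorithm uses at most $N=\lfloor c_2t^{1/s}\rfloor$ values on $q_*$. Divide $(0,1)$ into $2N$ equal open intervals, and choose $N$ of them that contain no sample point. With $z_l$ their left endpoints, put
$$
g(z)=-c_0N^{-s}\sum_l\psi_2\big(2N(z-z_l)\big)e_1 .
$$
For small $c_0$ and large $N$,
$$
\|g\|_{H^s}\le\rho,\qquad \|g\|_X\le CN^{1/2-s},\qquad \|q_*+g\|_2^2\le4-c_1N^{-s},
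$$
with $c_1$ independent of $c_2$. The datum $q_*+g$ is parallel to $e_1$, so the problem is scalar.

By Proposition 2.1 and Rouché's theorem, its $s_{11}$ has exactly one zero in $\operatorname{Im}k\ge0$, and this zero is simple. By the symmetry $s_{11}(-\bar k)=\overline{s_{11}(k)}$, the zero has the form $i\eta$. As $N\to\infty$, we have $\eta\to1$ and $\|r\|_Z\to0$. The trace formula (Faddeev and Takhtajan 1987)
$$
\|q_*+g\|_2^2=4\eta+\frac1\pi\int\log(1+|r|^2)\,dk
$$
gives $\eta\le1-c_1N^{-s}/4$.

The Riemann-Hilbert problem now has poles at $\pm i\eta$ (Zhang and Chen 2026, Remark 2.1). At $i\eta$, the residue of the first column of $M$ is $c_*e^{i\theta(i\eta)}$ times the second column. The condition at $-i\eta$ is the symmetric one. The constant $c_*$ is the ratio of two Jost columns divided by $s_{11}'(i\eta)$. It depends continuously on the potential in $L^1$, so it stays bounded. At $x=4t$, and for $\eta\ge\frac12$,
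$$
|c_*e^{i\theta(i\eta)}|=|c_*|e^{-8\eta(1-\eta^2)t}\le Ce^{-c_1tN^{-s}}\le Ce^{-c_1c_2^{-s}}.
$$

Replace the poles by triangular jumps on the fixed circles $|k\mp i|=\frac12$. For small $c_2$ and large $t$, all jumps are close to $I$ in $L^1\cap L^\infty$. The Neumann series then gives
$$
|q(4t,t)|\le C\big(\|r\|_Z+e^{-c_1c_2^{-s}}\big)<1 .
$$
The two solutions differ by more than $1$ at $(4t,t)$, yet the algorithm returns the same answer for both. This is a contradiction. ∎

## 6 Conclusions

For the coupled mKdV equation on the class $\mathcal K$, the worst-case cost of computing the solution at an arbitrary point of space-time is $\varepsilon^{-1/\nu}$, up to logarithmic factors. The time-independent cost reported by Zhang and Chen (2026) is thus attained, with proof, for all defocusing Schwartz data and for focusing data without solitons or spectral singularities. One jump matrix (4.3) and one well-conditioned system (5.1) replace the three contour deformations and the auxiliary matrix problem. Near a soliton, no deterministic method based on samples has a time-independent cost.

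The results have three limitations. The lower bound in Theorem 5.2 is attained at a short time depending on $\varepsilon$, so particular points $(x,t)$ may be cheaper. Optimality is proved only for $\sigma\ge s$. The operation counts assume exact arithmetic and the logarithmic factors are not optimized; no rounding error analysis or numerical experiment is given.
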